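\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\np}{\overline{p}}
\newcommand{\nq}{\overline{q}}

\begin{document}

\title{Unambiguous languages with inherently ambiguous complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An unambiguous linear language is constructed
whose complement is context-free but inherently ambiguous.
This answers a question of E\u{g}ecio\u{g}lu and Nagy.
The complement can have any prescribed finite degree of inherent ambiguity,
and it can also be exponentially ambiguous.
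Furthermore, one such inherently ambiguous language has a grammar
in which every string of the language has exactly two parse trees.
This answers a question recorded by Amarilli, Monet, Rapha\"el and Salvati.
The main tool is an exact correspondence between grammars for certain bounded languages
and covers of finite sets by boxes.
\end{abstract}

\section{Introduction}

Some context-free languages have no unambiguous grammar,
and some have no grammar for their complement.
Deterministic languages have neither defect,
and one may ask how the two defects are related.
Hibbard and Ullian~\cite{HU} showed in 1966 that neither implies the other,
and Maurer~\cite{Maurer} found an inherently ambiguous language
with an inherently ambiguous context-free complement.
This leaves one combination in Table~\ref{t:cases}.
\emph{Is there an unambiguous language whose complement is an inherently ambiguous context-free language?}
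The question was posed explicitly by E\u{g}ecio\u{g}lu and Nagy~\cite{EN},
and this paper answers it in the affirmative.

\begin{table}[h]
\centering
\begin{tabular}{|l|ccc|}
\hline
 & \multicolumn{3}{c|}{Complement of $L$} \\
Language $L$ & unambiguous & inherently ambiguous & not context-free \\
\hline
unambiguous & $\emptyset$ & \textbf{Theorem~\ref{th:finite}} & \cite{HU,MO} \\
inherently ambiguous & \textbf{Theorem~\ref{th:finite}} & \cite{Maurer} & classical \\
\hline
\end{tabular}
\caption{Examples of a context-free language and its complement.}
\label{t:cases}
\end{table}

The difficulty is that the usual tests for inherent ambiguity cannot detect such a language.
The analytic method of Flajolet~\cite{Flajolet}, extended by Koechlin~\cite{Koechlin},
shows that the generating function of a language does not have the form
that an unambiguous grammar would give it.
If the complement is unambiguous, then the generating function
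is a difference of two functions of that very form.

The method of Makarov~\cite{Makarov} shows that a language has no GF(2)-grammar,
that is, no grammar in which membership is determined by the parity of the number of parse trees.
But the complement of every unambiguous language has a GF(2)-grammar.

The same obstacle appears in a second question.
Call a grammar \emph{uniformly ambiguous}
if all strings of its language have the same finite number of parse trees.
Counting algorithms for unambiguous grammars apply to such grammars as well.
Amarilli et al.~\cite[Sect.~3]{AMRS} note that it is not known
whether these grammars define any inherently ambiguous language.
Here the generating function differs from the series that counts parse trees only by a constant factor.

The closest earlier work is by Martynova and Okhotin~\cite{MO}.
They gave four disjoint languages, each defined by three comparisons of lengths,
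whose union is unambiguous linear and has a non-context-free complement.
Their proof uses only the fact that the linear sets arising from a grammar
have at most two non-zero coordinates in each basis vector.
Both their four languages and this fact are used below.

This paper first determines the exact degree of inherent ambiguity
of every language in a class defined by such comparisons (Theorem~\ref{th:covers}).
It then presents linear languages with unambiguous linear complements that have
any given finite degree of inherent ambiguity (Theorem~\ref{th:finite}),
exponential inherent ambiguity (Theorem~\ref{th:exp}),
or a uniformly ambiguous grammar but no unambiguous one (Theorem~\ref{th:uniform}).
In particular, the degree of a language puts no constraint
on the degree of its context-free complement.

\section{Grammars, ambiguity and linear sets}

All grammars in this paper are context-free.
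A grammar is \emph{linear} if no rule has two or more nonterminal symbols on its right-hand side.

\begin{definition}
A grammar is \emph{$k$-ambiguous} if no string has more than $k$ parse trees in it,
and \emph{unambiguous} if it is 1-ambiguous.
The \emph{degree} of a context-free language is the least $k \geqslant 1$
for which it has a $k$-ambiguous grammar, or $\infty$ if there is no such $k$.
Languages of degree greater than 1 are \emph{inherently ambiguous}.
\end{definition}

The standard transformation to the Chomsky normal form,
and the standard intersection of a grammar with a deterministic finite automaton,
do not increase the number of parse trees of any string.

A \emph{pump} in a parse tree is the fragment between a node and one of its proper descendants with the same label $A$.
It represents a derivation $A \Rightarrow^+ uAv$, and $u$ and $v$ are its \emph{sides}.
A pump can be deleted or repeated.
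The following is Ogden's lemma with consecutive marked positions;
its proof applies to any given parse tree.

\begin{oldtheorem}[Ogden~\cite{Ogden}]\label{th:ogden}
For every grammar in the Chomsky normal form there is a number $N \geqslant 1$ with the following property.
Given a parse tree and $N$ consecutive leaves in it,
the tree contains a pump, one side of which is non-empty and lies within these leaves.
\end{oldtheorem}

\begin{definition}
Let $\N=\{0,1,2,\ldots\}$.
A \emph{linear set} is a set $\alpha+\N\beta_1+\ldots+\N\beta_m$,
where $\alpha \in \N^d$ is the shift vector and $\beta_1,\ldots,\beta_m \in \N^d$ are the basis vectors.
Following~\cite{MO}, it is called \emph{light} if no basis vector has more than two non-zero coordinates.
\end{definition}

The Parikh vector of a string lists the number of occurrences of each symbol in it.

\begin{oldtheorem}[Parikh~\cite{Parikh}; Eilenberg and Sch\"utzenberger~\cite{ES}; Ito~\cite{Ito}]\label{th:parikh}
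The set of Parikh vectors of a context-free language is a finite union of pairwise disjoint linear sets.
\end{oldtheorem}

\section{Languages defined by comparisons}

Let $\Sigma=\{a,b,c,\#,\diamond\}$.
A vector $v=(x_1,y_1,z_1,\ldots,x_r,y_r,z_r) \in \N^{3r}$ is encoded by the string
\[
w(v)=a^{x_1}\#\,a^{x_2}\#\ldots a^{x_r}\#\;\diamond\;\#b^{y_r}c^{z_r}\ldots\#b^{y_2}c^{z_2}\,\#b^{y_1}c^{z_1}.
\]
Such strings are called \emph{well-formed}, and the regular language of all of them for a given $r$ is denoted by $W_r$.
The substrings $a^{x_g}$, $b^{y_g}$ and $c^{z_g}$ are the \emph{runs} of \emph{position} $g$.
Each position has two bits:
\[
p_g=1 \text{ if and only if } x_g \geqslant y_g,
\qquad
q_g=1 \text{ if and only if } x_g \geqslant z_g.
\]
Let $\Omega=\{0,1\}^2$.
The sequence $(p_1,q_1),\ldots,(p_r,q_r)$ is an element of $\Omega^r$, called the \emph{pattern} of the string.
For a set of patterns $F$, let $L(F)$ consist of all well-formed strings with pattern in $F$.

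A grammar can easily test one of the two bits at each position.
Such tests are described as follows.

\begin{definition}
A \emph{box} is a string of length $r$ over the alphabet $\{p,\np,q,\nq\}$.
It is identified with the set of patterns in $\Omega^r$ that satisfy all its symbols,
where these four symbols at position $g$ mean $p_g=1$, $p_g=0$, $q_g=1$ and $q_g=0$, respectively.

A \emph{cover} of a set $F \subseteq \Omega^r$ is a finite multiset of boxes with union $F$.
Its \emph{multiplicity} is the largest number of its boxes that share a pattern.
A cover by pairwise disjoint boxes is a \emph{tiling}, and a set that has one is \emph{tileable}.
\end{definition}

Products and disjoint unions of tileable sets are tileable.
Boxes correspond to cubes of side 2 in the torus $\mathbb{Z}_4^r$,
familiar from the theory of cube tilings~\cite{LS}.

\begin{theorem}\label{th:covers}
Let $F \subseteq \Omega^r$ be non-empty.
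The language $L(F)$ is context-free if and only if $F$ has a cover.
In that case, its degree is the least multiplicity of a cover of $F$,
and this degree is attained by a linear grammar.
\end{theorem}

The construction of a grammar from a cover is given in a slightly more general form, which is needed later.

\begin{lemma}\label{l:grammar}
For every nondeterministic finite automaton over $\{p,\np,q,\nq\}$,
there is a linear grammar that defines only well-formed strings
and has the following property.
The number of parse trees of a well-formed string
is the total number of accepting computations on the boxes that contain its pattern.
\end{lemma}
\begin{proof}
There is a nonterminal symbol $A_s$ for each state $s$.
The initial symbol has a rule $S \to A_s$ for each initial state $s$,
and there is a rule $A_s \to \diamond$ for each accepting state $s$.
For each transition from $s$ to $s'$, take new nonterminal symbols $X,Y,Z$,
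the rule $A_s \to X$, and the following rules, according to the symbol read.
\[
\begin{array}{llll}
p: & X \to Xc \mid Y & Y \to aYb \mid Z & Z \to aZ \mid \#A_{s'}\# \\
\np: & X \to Xc \mid Y & Y \to aYb \mid Zb & Z \to Zb \mid \#A_{s'}\# \\
q: & X \to aXc \mid Y & Y \to aY \mid Z & Z \to Zb \mid \#A_{s'}\# \\
\nq: & X \to aXc \mid Yc & Y \to Yc \mid Z & Z \to Zb \mid \#A_{s'}\#
\end{array}
\]
These rules derive exactly the strings $a^x\#A_{s'}\#b^yc^z$ in which $(x,y,z)$ satisfies the symbol read,
and each of them in one way.
\end{proof}

Apply this to an automaton with a separate path for each box of a cover of $F$.
The result is a linear grammar for $L(F)$,
in which a string has as many parse trees as there are boxes of the cover containing its pattern.

It remains to obtain a cover from an arbitrary grammar.
The first step is a counting version of the representations of bounded languages
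by Ginsburg and Spanier~\cite{GS} and by Ginsburg and Ullian~\cite{GU}.

\begin{lemma}\label{l:sets}
Let $G$ be a grammar with $L(G) \subseteq W_r$.
Then $\{\,v \mid w(v) \in L(G)\,\}$ is the union of a finite family of light linear sets,
such that the number of sets containing a vector $v$ is at most the number of parse trees of $w(v)$.
\end{lemma}
\begin{proof}
A string in $W_r$ consists of $m=5r+1$ segments: $3r$ runs and $2r+1$ single delimiters.
A deterministic automaton can keep track of the current segment.
After intersecting with it, the symbols of the $i$-th segment can be renamed to $d_i$,
so that the language becomes a subset of $d_1^*\ldots d_m^*$.
It suffices to prove the statement for the Parikh vectors of this language,
since the coordinates of the delimiters are constant and can be dropped.

Convert the grammar to the Chomsky normal form.
Annotate each nonterminal symbol with a \emph{type} $(i,j)$,
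meaning that the strings derived from it begin with $d_i$ and end with $d_j$.
The annotation gives several initial symbols, and does not change the number of parse trees.
Remove all useless symbols, so that $i \leqslant j$ in every type.

Consider a node of type $(i,j)$, with $i<j$, in a parse tree.
Either one of its children has type $(i,j)$ and the other has type $(i,i)$ or $(j,j)$,
or both children have types with a smaller difference than $j-i$.
Thus the nodes of types with $i<j$ form maximal paths of constant type.
Contract each such path, together with the subtrees branching off it above its last node, to a single node.
Label this node with the first and the last nonterminal symbols $A,B$ on the path.
Contract each remaining maximal subtree of a type $(i,i)$ to a leaf, labelled with the symbol $A$ at its root.
The result is the \emph{skeleton} of the parse tree.
It is a binary tree of height less than $m$, so there are finitely many skeletons.

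The \emph{value} of a skeleton node is the Parikh vector of the leaves contracted into it.
Its possible values are given by the derivations $A \Rightarrow^* d_i^k B d_j^\ell$ for an inner node,
and by the derivations $A \Rightarrow^* d_i^k$ for a leaf.
These values can be chosen independently:
any such derivations assemble into a parse tree with the given skeleton,
and the Parikh vector of its yield is the sum of the values.

By Theorem~\ref{th:parikh}, the possible values of each node can be partitioned into finitely many linear sets.
These sets are light, because only the coordinates $i$ and $j$ are involved.
For every skeleton, and for every choice of one part at each of its nodes,
put the sum of the chosen parts into the family.
Every such sum is a light linear set, and their union is the set of all Parikh vectors of the language.
If a vector belongs to several members of the family,
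then the corresponding parse trees differ in the skeleton or in the value of some node.
So these trees are distinct.
\end{proof}

The second step is to evaluate the linear sets at points with widely separated scales.
Introduce new coordinates in $\R^{3r}$:
\[
u_{2g-1}=x_g-y_g, \qquad u_{2g}=x_g-z_g, \qquad u_{2r+g}=x_g \qquad (1 \leqslant g \leqslant r).
\]
For a pattern $\pi$ and an integer $t \geqslant 2$, let $v(\pi,t) \in \N^{3r}$ be the vector with $u_j=\pm t^j$ for all $j$.
The sign is negative exactly if $j=2g-1$ and $p_g=0$, or $j=2g$ and $q_g=0$.
Then the string $w(v(\pi,t))$ has pattern $\pi$.

\begin{lemma}\label{l:box}
For every light linear set $S \subseteq \N^{3r}$
there are a tileable set $T \subseteq \Omega^r$, possibly empty, and an integer $D \geqslant 1$,
such that $T=\{\,\pi \mid v(\pi,t) \in S\,\}$ for all sufficiently large multiples $t$ of $D$.
\end{lemma}
\begin{proof}
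The \emph{leading index} of a non-zero linear form $f=\sum_j \lambda_j u_j$ is the greatest $j$ with $\lambda_j \neq 0$.
As $t$ grows, $f(v(\pi,t))$ tends to $+\infty$ or to $-\infty$.
If the leading index exceeds $2r$, the sign does not depend on $\pi$.
If it is $2g-1$ or $2g$, the sign is determined by $p_g$ or by $q_g$, respectively.

Let $S=\alpha+\sum_j \N\beta_j$.
If the basis vectors do not span $\R^{3r}$, then some non-zero form is constant on $S$, and one can take $T=\emptyset$.
So assume that they span $\R^{3r}$.
The lattice $\Lambda=\sum_j \mathbb{Z}\beta_j$ then has a finite index $D$ in $\mathbb{Z}^{3r}$.
From now on $t$ is a multiple of $D$, so that $v(\pi,t) \in \Lambda$.
If $\alpha \notin \Lambda$, then again $T=\emptyset$ will do.

Let $\alpha \in \Lambda$.
The cone $C=\sum_j \R_{\geqslant 0}\beta_j$ is defined by inequalities
$f_1 \geqslant 0, \ldots, f_n \geqslant 0$, for some non-zero forms $f_i$.
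Let $T$ be the set of all $\pi$ for which every $f_i(v(\pi,t))$ tends to $+\infty$.

\begin{claim}
For large $t$, the vector $v(\pi,t)$ is in $S$ if and only if $\pi \in T$.
\end{claim}
\begin{proof}
If $\pi \notin T$, then $v(\pi,t)-\alpha \notin C$ for large $t$.

For the converse, note that $\Lambda$ contains only finitely many vectors $\sum_j \theta_j\beta_j$ with $0 \leqslant \theta_j<1$.
Choose $K$ such that each of them is an integer combination of the basis vectors with coefficients at least $-K$,
and let $\gamma=K\sum_j\beta_j$.
Splitting coefficients into integer and fractional parts shows that
$\gamma+(\Lambda \cap C) \subseteq \sum_j \N\beta_j$.
If $\pi \in T$ and $t$ is large, then $v(\pi,t)-\alpha-\gamma \in \Lambda \cap C$, and hence $v(\pi,t) \in S$.
\end{proof}

Assume that $T$ is not empty.
Then it is defined by fixing the values of some bits, namely those that correspond to the leading indices of the forms $f_i$.

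\begin{claim}
There is no position at which both bits are fixed.
\end{claim}
\begin{proof}
Suppose that two of the forms, $f$ and $f'$, have leading indices $2g-1$ and $2g$.
Consider the linear map $\Phi=(f,f') \colon \R^{3r} \to \R^2$.
Fix $\pi \in T$ and write $v=v(\pi,t)=\alpha+\sum_j c_j\beta_j$, with $c_j \in \N$.
Both leading indices are at most $2r$, so $\Phi(v)=O(t^{2r})$.
All vectors $\Phi(\beta_j)$ have non-negative components, and therefore
\begin{equation}\label{eq:small}
c_j=O(t^{2r}) \quad\text{whenever } \Phi(\beta_j) \neq 0.
\end{equation}

Let $e_1,\ldots,e_{3r}$ be the unit vectors of the original coordinates,
and let $e_x,e_y,e_z$ be the three of them that belong to position $g$.
The leading indices give $f(e_y) \neq 0$, $f(e_z)=0$ and $f'(e_z) \neq 0$.
So $\Phi(e_y)$ and $\Phi(e_z)$ are linearly independent.
The only non-zero new coordinate of $e_x+e_y+e_z$ is $u_{2r+g}$,
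and hence $\Phi(e_x)=-\Phi(e_y)-\Phi(e_z)$.

Let $I$ be the set of all $i$ for which $\Phi(e_i)$ is a non-zero multiple of $\Phi(e_y)$.
Of the three coordinates of position $g$, it contains only that of $y_g$.
Define $\Phi_I(\sum_i \xi_i e_i)=\sum_{i \in I}\xi_i\Phi(e_i)$.

Let $\beta$ be a basis vector with $\Phi(\beta)=0$.
If it has no non-zero coordinates in $I$, then $\Phi_I(\beta)=0$.
If it has a non-zero coordinate $i \in I$, then, because $S$ is light,
the contribution of $i$ to $\Phi(\beta)$ is cancelled by a single other coordinate.
That coordinate must also be in $I$, and so $\Phi_I(\beta)=\Phi(\beta)=0$.
Together with~\eqref{eq:small}, this yields $\Phi_I(v)=O(t^{2r})$.

However, $\Phi_I(v(\pi,t))$ is a polynomial in $t$,
and its coefficient at $t^{2r+g}$ is $\Phi_I(e_x+e_y+e_z)=\Phi(e_y) \neq 0$.
This is a contradiction.
\end{proof}

Splitting $T$ according to the value of $p_g$ at each position $g$ with no fixed bit gives a tiling of $T$.
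\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:covers}]
One direction follows from Lemma~\ref{l:grammar}.
Conversely, let $G$ be a grammar for $L(F)$.
Take the family of linear sets from Lemma~\ref{l:sets}, apply Lemma~\ref{l:box} to each of its members,
and choose one value of $t$ that is suitable for all of them.
The tilings of the resulting sets $T$ together form a cover of $F$.
The number of its boxes containing a pattern $\pi$
is at most the number of parse trees of $w(v(\pi,t))$ in $G$.
\end{proof}

\section{The complementation results}

All examples are built from the following four boxes in $\Omega^3$.
\[
B_0=q\,q\,q, \qquad B_1=\nq\,p\,\np, \qquad B_2=\np\,\nq\,p, \qquad B_3=p\,\np\,\nq.
\]
Any two of them have opposite symbols at some position, so they are pairwise disjoint.
Up to renaming, they describe the four languages of Martynova and Okhotin~\cite{MO}.
The same configuration is known in quantum information as an unextendible product basis~\cite{UPB}.
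Denote its complement by
\[
H=\Omega^3 \setminus (B_0 \cup B_1 \cup B_2 \cup B_3).
\]

Elements of $\Omega^3$ are called \emph{blocks}, and are written as $(p_1p_2p_3;\,q_1q_2q_3)$.
Five blocks have special names:
\begin{gather*}
h=(111;000) \in H, \qquad h_0=(111;111) \in B_0, \\
h_1=(110;000) \in B_1, \qquad h_2=(011;000) \in B_2, \qquad h_3=(101;000) \in B_3.
\end{gather*}

\begin{lemma}\label{l:hole}
\textup{(i)} Every box containing $h$ also contains one of $h_0,h_1,h_2,h_3$.

\textup{(ii)} Each of the four sets $H \cup B_i$ is tileable.
\end{lemma}
\begin{proof}
(i) A box containing $h$ uses only the symbols $p$ and $\nq$.
The box $ppp$ contains $h_0$.
A box with $\nq$ at some position does not restrict the $p$-bit there, and so contains $h_1$, $h_2$ or $h_3$.

(ii) Replace $\nq$ by $q$ in $B_1,B_2,B_3$.
The three old and the three new boxes tile the set of blocks in which $p_1,p_2,p_3$ are not all equal.
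Hence $H \cup B_0$ is tiled by
\[
q\,p\,\np, \quad \np\,q\,p, \quad p\,\np\,q, \quad p\,p\,p, \quad \np\,\np\,\np.
\]
Next, reverse the first symbol of $B_0$, the third symbol of $B_2$ and the second symbol of $B_3$.
The three old and the three new boxes tile the set of blocks in which $p_1q_2q_3$ is neither $010$ nor $101$.
Hence $H \cup B_1$ is tiled by
\[
\nq\,q\,q, \quad \np\,\nq\,\np, \quad p\,p\,\nq, \quad \np\,q\,\nq, \quad p\,\nq\,q.
\]
The other two cases follow by a cyclic shift of positions.
\end{proof}

A pattern in $\Omega^{3k}$ is regarded as a sequence of $k$ blocks.
Let $F_k$ consist of the patterns in which all blocks are in $B_0$,
except for at most one block, which is in $H$.

\begin{theorem}\label{th:finite}
For every $k \geqslant 1$, the language $L(F_k)$ has degree exactly $k$ and has a $k$-ambiguous linear grammar,
while its complement has an unambiguous linear grammar.
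\end{theorem}
\begin{proof}
The complement of $F_k$ in $\Omega^{3k}$ consists of two disjoint parts.
The first part contains the patterns with at least two blocks outside $B_0$.
This condition depends only on the $q$-bits, so this part is tiled by boxes over $\{q,\nq\}$.
The second part contains the patterns with one block in $B_1 \cup B_2 \cup B_3$ and all other blocks in $B_0$.
It is tiled by $3k$ boxes.
Lemma~\ref{l:grammar} turns this tiling into an unambiguous linear grammar for $W_{3k} \setminus L(F_k)$.
Adding the regular language $\Sigma^* \setminus W_{3k}$, which is disjoint from it, gives the desired grammar for the complement.

The set $F_k$ is the union of the $k$ sets $B_0^{\,i-1} \times (H \cup B_0) \times B_0^{\,k-i}$,
and each of them is tileable by Lemma~\ref{l:hole}(ii).
So $F_k$ has a cover of multiplicity at most $k$.
By Theorem~\ref{th:covers}, it remains to show that every cover has multiplicity at least $k$.

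Let $\pi_i \in F_k$ have $h$ as its $i$-th block and $h_0$ as all other blocks.
Take a box of the cover that contains $\pi_i$.
By Lemma~\ref{l:hole}(i), it also contains the pattern obtained from $\pi_i$ by replacing $h$ with some $h_j$.
This pattern is in $F_k$ only if $j=0$, so the box contains $(h_0,\ldots,h_0)$.
The boxes chosen for two indices $i \neq i'$ are distinct:
a box containing $\pi_i$ and $\pi_{i'}$ would contain a pattern with two blocks equal to $h$, which is not in $F_k$.
Thus $(h_0,\ldots,h_0)$ lies in at least $k$ boxes.
\end{proof}

The case $k=2$ answers the question of E\u{g}ecio\u{g}lu and Nagy.
If the number of positions is not bounded, the ambiguity can be made exponential.
This is the highest possible rate of growth for a grammar in the Chomsky normal form.

Divide a pattern in $\Omega^{6n}$, with $n \geqslant 1$, into $n$ pairs of consecutive blocks.
A \emph{selection} $\tau$ chooses one block from each pair.
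The \emph{merge} of the selected blocks is the block
whose bit $p_j$ is the conjunction of their bits $p_j$,
and whose bit $q_j$ is the disjunction of their bits $q_j$, for $j=1,2,3$.
Among the patterns in which all unselected blocks are in $B_0$,
let $E_\tau$ consist of those with the merge in $H \cup B_0$,
and let $E'_\tau$ consist of those with the merge in $B_1 \cup B_2 \cup B_3$.
Let $E$ be the union of the sets $E_\tau$ over all $n$ and $\tau$.

\begin{theorem}\label{th:exp}
The language $L(E)$ is linear, and its complement has an unambiguous linear grammar.
For every grammar for $L(E)$ there is a constant $K$ such that, for all $n \geqslant 1$,
some string of length at most $Kn$ has at least $2^n$ parse trees.
\end{theorem}
\begin{proof}
Let $P \subseteq \Omega^{6n}$ be the set of patterns in which some pair has both blocks outside $B_0$.
It is disjoint from all $E_\tau$ and $E'_\tau$, and every other pattern lies in one of these sets.
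In a pattern from $E'_\tau$, the merge has a zero $q$-bit, and so all selected blocks are outside $B_0$.
Such a pattern is therefore in no $E_{\tau'}$ or $E'_{\tau'}$ with $\tau' \neq \tau$.
Hence $\Omega^{6n} \setminus E$ is the disjoint union of $P$ and of all sets $E'_\tau$.

For a box $B$ of length 3, consider the following automaton.
It guesses a selection pair by pair, and reads $qqq$ in each unselected block.
At the $j$-th position of a selected block it reads $p$ or $\np$ if the $j$-th symbol of $B$ is one of these,
and it reads $q$ or $\nq$ otherwise.
It computes the three corresponding bits of the merge, and accepts if they satisfy $B$.
The accepting computations on the boxes containing a given pattern
correspond one-to-one to the selections with all unselected blocks in $B_0$ and with the merge in $B$.

Let $B$ range over a tiling of $H \cup B_0$.
Then Lemma~\ref{l:grammar} gives a linear grammar for $L(E)$.
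Letting $B$ range over $B_1,B_2,B_3$ gives an unambiguous linear grammar for the strings with patterns in the sets $E'_\tau$.
The rest of the complement consists of three disjoint parts, each with an unambiguous linear grammar.
\begin{itemize}
\item Strings with patterns in $P$. Here Lemma~\ref{l:grammar} is applied to a deterministic automaton over $\{q,\nq\}$.
\item Well-formed strings whose number of positions is not a positive multiple of 6.
Here it is applied to a deterministic automaton over $\{p,\np\}$.
\item Strings that are not well-formed.
Such a string either is outside the regular language $(a^*\#)^*\diamond(\#b^*c^*)^*$,
or is in it and has different numbers of symbols $\#$ on the two sides of $\diamond$.
The latter is tested by matching these symbols from the outside until exactly one side has none left.
\end{itemize}

For the lower bound, take a grammar for $L(E)$ in the Chomsky normal form.
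Let $N$ be given by Theorem~\ref{th:ogden}, and let $M=2N \cdot N!$.
For a selection $\tau$, let $w_\tau$ be the well-formed string with
\[
(x_g,y_g,z_g)=
\begin{cases}
(N,\,N,\,3N), & \text{if } g \text{ is in a selected block},\\
(N+M,\,N+M,\,3N), & \text{otherwise}.
\end{cases}
\]
Its selected blocks are equal to $h$, and the rest are equal to $h_0$.
So $w_\tau \in L(E)$.
Fix a parse tree of $w_\tau$.

\begin{claim}
For each position $g$ in a selected block, this tree has a pump with sides $a^\ell$ and $b^\ell$,
where $1 \leqslant \ell \leqslant N$, that lie in the runs of position $g$.
\end{claim}
\begin{proof}
By Theorem~\ref{th:ogden}, there is a pump with one side $b^\ell$, $1 \leqslant \ell \leqslant N$, within the $b$-run of position $g$.
Its other side is empty or lies within one run.
Indeed, otherwise that side contains $\diamond$, $\#$ or $bc$, and repeating the pump gives a string that is not well-formed.

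Suppose that the other side is not a substring $a^\ell$ of the $a$-run of position $g$.
If it is a longer substring of that run, delete the pump.
In all other cases, insert one extra copy of the pump.
As in~\cite{MO}, this single step leads out of the language.
In the new string $p_g=0$, and at most one other position has changed.
All $q$-bits of the selected blocks are still zero,
because their $a$-runs have length at most $2N$ and their $c$-runs have length at least $3N$.

If an unselected block has left $B_0$, the new pattern is in $P$.
If not, the merge has three zero $q$-bits and either one or two zero $p$-bits.
Such a block is in $B_1 \cup B_2 \cup B_3$, so the pattern is in $E'_\tau$.
In both cases a string outside $L(E)$ has a parse tree, which is impossible.
\end{proof}

The proof is finished by Ogden's factorial argument~\cite{Ogden}.
For each $g$ in a selected block, insert $M/\ell$ further copies of its pump.
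The result is a parse tree $T_\tau$ of the string with $(x_g,y_g,z_g)=(N+M,N+M,3N)$ at all $6n$ positions.
This string does not depend on $\tau$, and has length $O(n)$.
For each $g$ in a selected block, $T_\tau$ has a pump with sides $a^M$ and $b^M$ in the runs of position $g$.

Suppose that $T_\tau=T_{\tau'}$ for $\tau \neq \tau'$.
Then this tree has such pumps for two positions in different blocks of the same pair.
Both pumps lie along the path from the root to $\diamond$, and they have no common leaves, so they are disjoint.
Deleting both of them makes the $q$-bits at these two positions zero.
This gives a parse tree of a string with pattern in $P$, a contradiction.
So the $2^n$ trees $T_\tau$ are distinct.
\end{proof}

\begin{corollary}
For all $k,\ell \in \{1,2,\ldots,\infty\}$ there is a linear language of degree $k$
whose complement is a linear language of degree $\ell$.
\end{corollary}
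\begin{proof}
Let $L_k=L(F_k)$ for finite $k$, and let $L_\infty=L(E)$.
Take the language $aL_k \cup b(\Sigma^* \setminus L_\ell)$.
Its complement is the disjoint union of $a(\Sigma^* \setminus L_k)$, of $bL_\ell$ and of a regular language.
The upper bounds follow by combining the grammars for the parts.
The lower bounds follow because restricting a grammar to the strings with a given first symbol,
and then erasing that symbol, does not increase the number of parse trees.
\end{proof}

\section{The uniform ambiguity result}

The last example is a subset of $\Omega^{12}$, described in terms of the four-dimensional cube.
The \emph{faces} of this cube are the strings in $\{0,1,*\}^4$.
Faces with zero, one and two stars are its vertices, edges and squares.
Consider the following cycle $v_0,v_1,\ldots,v_{13},v_0$ in the cube.
\[
\begin{array}{ccccccc}
v_0 & v_1 & v_2 & v_3 & v_4 & v_5 & v_6 \\
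0000 & 1000 & 1100 & 1110 & 0110 & 0100 & 0101 \\[4pt]
v_7 & v_8 & v_9 & v_{10} & v_{11} & v_{12} & v_{13} \\
0001 & 1001 & 1101 & 1111 & 0111 & 0011 & 0010
\end{array}
\]
Let $\Delta$ consist of the 14 vertices and the 14 edges of this cycle, and of four extra faces:
\[
000{*}, \qquad {*}00{*}, \qquad 011{*}, \qquad {*}11{*}.
\]
Note that the edges $100{*}$ and $111{*}$ are not in $\Delta$.

The \emph{cell} of a face is the product of four sets of blocks,
obtained by replacing $0$ with $B_0$, $1$ with $B_1$, and $*$ with $H$.
Cells of different faces are disjoint.
Let $F_\Delta \subseteq \Omega^{12}$ be the union of the cells of all faces in $\Delta$.

\begin{theorem}\label{th:uniform}
The language $L(F_\Delta)$ is inherently ambiguous,
but it has a linear grammar in which each of its strings has exactly two parse trees.
Its complement has an unambiguous linear grammar.
\end{theorem}
\begin{proof}
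A \emph{brick} is a set of faces $J_1 \times J_2 \times J_3 \times J_4$,
where each $J_i$ is one of $\{0\}$, $\{1\}$, $\{0,*\}$ and $\{1,*\}$.
A brick contains exactly one vertex, its \emph{apex}, and this is a vertex of each of its faces.
By Lemma~\ref{l:hole}(ii), the union of the cells of a brick is tileable.

\begin{claim}
There is a family of bricks contained in $\Delta$, such that every face in $\Delta$ belongs to exactly two of them.
\end{claim}
\begin{proof}
For each edge $e$ of the cycle and each endpoint $v$ of $e$, take the brick $\{v,e\}$.
These 28 bricks contain each vertex and each edge of the cycle twice.
Add the faces $000{*}$ and ${*}00{*}$ to each of the bricks $\{0000,{*}000\}$ and $\{0001,{*}001\}$.
Add the faces $011{*}$ and ${*}11{*}$ to each of the bricks $\{0110,{*}110\}$ and $\{0111,{*}111\}$.
The four enlarged sets are bricks, and each extra face now occurs twice.
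\end{proof}

Tiling the union of the cells of each of these bricks gives a cover of $F_\Delta$
in which every pattern of $F_\Delta$ lies in exactly two boxes.
Lemma~\ref{l:grammar} turns it into the required grammar.

\begin{claim}\label{c:partition}
The set $\Delta$ cannot be partitioned into bricks.
\end{claim}
\begin{proof}
Suppose there is such a partition, and assign to each edge of the cycle the apex of its brick.
A brick with two edges contains the square spanned by them, and these edges meet at the apex.
Each of the two squares in $\Delta$ has exactly two sides on the cycle, and these sides are opposite.
So no brick contains two edges of the cycle, and distinct edges are assigned distinct endpoints.
It follows that either every edge $v_iv_{i+1}$ is assigned $v_i$, or every edge $v_iv_{i+1}$ is assigned $v_{i+1}$.

The brick containing ${*}00{*}$ does not contain $100{*}$, so its apex is $v_0$ or $v_7$.
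It accordingly contains the edge $v_0v_1$ or $v_7v_8$, and the first alternative holds.
The brick containing ${*}11{*}$ does not contain $111{*}$, so its apex is $v_4$ or $v_{11}$.
It accordingly contains the edge $v_3v_4$ or $v_{10}v_{11}$, and the second alternative holds.
This is a contradiction.
\end{proof}

Suppose that $L(F_\Delta)$ has an unambiguous grammar.
Then, by Theorem~\ref{th:covers}, the set $F_\Delta$ has a tiling.
Represent each face by a pattern in its cell, replacing $0$, $1$ and $*$ with $h_0$, $h_1$ and $h$.
For each box of the tiling, the faces whose representatives lie in this box
form a product $J_1 \times J_2 \times J_3 \times J_4$ of subsets of $\{0,1,*\}$.
The non-empty products partition $\Delta$.

No pattern in $F_\Delta$ has a block equal to $h_2$ or $h_3$.
So, by Lemma~\ref{l:hole}(i), none of these products has a factor $\{*\}$.
Split each factor $\{0,1\}$ into $\{0\}$ and $\{1\}$, and each factor $\{0,1,*\}$ into $\{0,*\}$ and $\{1\}$.
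This gives a partition of $\Delta$ into bricks, contrary to Claim~\ref{c:partition}.

For the last statement it suffices to tile $\Omega^{12} \setminus F_\Delta$, as in the proof of Theorem~\ref{th:finite}.
The set $H^+=H \cup B_2 \cup B_3$ is tileable, being the disjoint union of $H \cup B_2$ and $B_3$.
Define the \emph{large cell} of a face in the same way as its cell, with $H^+$ in place of $H$.
The large cells are tileable and partition $\Omega^{12}$.
So it is enough to tile, for each face in $\Delta$, the difference between its large cell and its cell.
For a vertex, this difference is empty.
For an edge, it is the product of three boxes with $B_2 \cup B_3$.
For a square, it is the product of two boxes with $(H^+ \times H^+) \setminus (H \times H)$.
The latter set is the disjoint union of
\[
(H \cup B_2) \times B_2, \quad (H \cup B_3) \times B_3, \quad B_2 \times (H \cup B_3), \quad B_3 \times (H \cup B_2),
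\]
and these four sets are tileable by Lemma~\ref{l:hole}(ii).
\end{proof}

\section{Conclusion}

A context-free language can be inherently ambiguous to any degree even though its complement is unambiguous,
and it can be inherently ambiguous even though it has a uniformly ambiguous grammar.
The characteristic series of each language in Theorems~\ref{th:finite}--\ref{th:uniform}
is the difference of the characteristic series of two unambiguous languages.
In particular, all these languages have GF(2)-grammars, as well as signed grammars in the sense of~\cite{EN}.
Hence no necessary condition for unambiguity that is preserved under such differences can be sufficient,
even for bounded linear languages.

Two questions remain.
The language $L(F_2)$ uses 18 runs, and it is not clear how few are enough
for a bounded example with an unambiguous complement.
Also, the language in Theorem~\ref{th:uniform} has degree 2.
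Is there, for every $k$, a language of degree $k$
with a grammar in which each of its strings has exactly $k$ parse trees?
By Theorem~\ref{th:covers}, it would suffice to find a set of patterns
that can be covered by boxes exactly $k$ times, but has no cover of smaller multiplicity.

\begin{thebibliography}{99}

\bibitem{AMRS} A. Amarilli, M. Monet, P. Rapha\"el, S. Salvati,
``On the complexity of language membership for probabilistic words'', arXiv:2510.08127.

\bibitem{UPB} C. H. Bennett, D. P. DiVincenzo, T. Mor, P. W. Shor, J. A. Smolin, B. M. Terhal,
``Unextendible product bases and bound entanglement'', \emph{Physical Review Letters}, 82 (1999), 5385--5388.

\bibitem{EN} \"O. E\u{g}ecio\u{g}lu, B. Nagy,
``On languages generated by signed grammars'', arXiv:2309.08718 (2023).

\bibitem{ES} S. Eilenberg, M. P. Sch\"utzenberger,
``Rational sets in commutative monoids'', \emph{Journal of Algebra}, 13 (1969), 173--191.

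\bibitem{Flajolet} P. Flajolet,
``Analytic models and ambiguity of context-free languages'', \emph{Theoretical Computer Science}, 49 (1987), 283--309.

\bibitem{GS} S. Ginsburg, E. H. Spanier,
``Semigroups, Presburger formulas, and languages'', \emph{Pacific Journal of Mathematics}, 16 (1966), 285--296.

\bibitem{GU} S. Ginsburg, J. Ullian,
``Ambiguity in context free languages'', \emph{Journal of the ACM}, 13 (1966), 62--89.

\bibitem{HU} T. N. Hibbard, J. Ullian,
``The independence of inherent ambiguity from complementedness among context-free languages'',
\emph{Journal of the ACM}, 13 (1966), 588--593.

\bibitem{Ito} R. Ito,
``Every semilinear set is a finite union of disjoint linear sets'',
\emph{Journal of Computer and System Sciences}, 3 (1969), 221--231.

\bibitem{Koechlin} F. Koechlin,
``New analytic techniques for proving the inherent ambiguity of context-free languages'',
\emph{FSTTCS 2022}, LIPIcs 250, article 41.

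\bibitem{LS} J. C. Lagarias, P. W. Shor,
``Cube-tilings of $\mathbb{R}^n$ and nonlinear codes'', \emph{Discrete and Computational Geometry}, 11 (1994), 359--391.

\bibitem{Makarov} V. Makarov,
``Bounded languages described by GF(2)-grammars'', \emph{DLT 2021}, LNCS 12811, 279--290.

\bibitem{MO} O. Martynova, A. Okhotin,
``Non-closure under complementation for unambiguous linear grammars'', arXiv preprint (October 2022).

\bibitem{Maurer} H. A. Maurer,
``A note on the complement of inherently ambiguous context-free languages'',
\emph{Communications of the ACM}, 13:3 (1970), 194.

\bibitem{Ogden} W. Ogden,
``A helpful result for proving inherent ambiguity'', \emph{Mathematical Systems Theory}, 2 (1968), 191--194.

\bibitem{Parikh} R. J. Parikh,
``On context-free languages'', \emph{Journal of the ACM}, 13 (1966), 570--581.

\end{thebibliography}

\end{document}
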